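\documentclass{amsart}
\usepackage{amsthm,amssymb,fullpage,enumerate,mathtools}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\AF}{\mathrm{AF}^{[\cF,j]}_{\syn}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{proposition}[definition]{Proposition}
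\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short proof of the regulator formula for Asai--Flach classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Loeffler, Skinner and Zerbes for the syntomic regulator of an Asai--Flach class. The regulator is the value of a Frobenius-invariant linear functional on overconvergent Hilbert modular forms, and the Euler factor appears on inverting one operator on a space of dimension at most four. The overconvergent primitives in the formula are constructed by a geometric series. The construction applies to every overconvergent cusp form depleted at a single prime above $p$, and so also proves a conjecture of the same authors.
\end{abstract}

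\maketitle

\section{Introduction}

\subsection{Aims of the paper}

Fix a real quadratic field $F$, a prime $p$ which splits in it as $\fp_1\fp_2$, and a cuspidal Hilbert eigenform $\cF$ over $F$ with weights at least $2$ and level prime to $p$. Lei, Loeffler and Zerbes \cite{LLZ} attached \emph{Asai--Flach classes} to $\cF$ by pushing forward Eisenstein classes from a modular curve. The main theorem of Loeffler, Skinner and Zerbes \cite[Theorem B]{LSZ} computes the syntomic regulators of these classes from a primitive of a depletion of $\cF$.

Here we prove that theorem by a shorter route. We extend the regulator to a linear functional $\Lambda$ on overconvergent cusp forms which is invariant under Frobenius, and whose value on an exact form is computed on the modular curve. We show directly that depleted forms are exact. These facts determine $\Lambda(\cF)$ in one line, namely \eqref{eq:oneline} below.

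\subsection{Statement of results}

Let $\cF$ have level $U_1(\fN)$, character $\varepsilon$ and weights $(k_1+2,k_2+2)$, and write $\fN\cap\ZZ=N\ZZ$. Let $L$ be a finite extension of $\QQ_p$ containing the coefficients of $\cF$ and the $N$-th roots of unity. The index $i\in\{1,2\}$ refers to the embedding $\sigma_i:F\to L$ defined by $\fp_i$. We write $S^\dagger_{(r_1,r_2)}$ and $S^\dagger_r$ for the overconvergent Hilbert and elliptic cusp forms over $L$ of tame levels $\fN$ and $N$. The projector $e_i$ deletes the Fourier coefficients whose index is divisible by $\fp_i$, and $\cF^{[\fp_1,\fp_2]}=e_1e_2\cF$. The differential operator $\Theta_1$ is recalled in \S\ref{sect:forms}.

\begin{theorem}\label{thm:A}
For all $k_1,k_2\ge0$, the map
\[ \Theta_1: e_1S^\dagger_{(-k_1,k_2+2)}\longrightarrow e_1S^\dagger_{(k_1+2,k_2+2)} \]
is bijective. The same holds with the two primes interchanged.
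\end{theorem}

Applied to $e_1\cF$, this gives \cite[Conjecture 4.5.2]{LSZ}. Our second theorem is the main theorem of \cite{LSZ}. Let $\alpha_i,\beta_i$ be the Hecke parameters of $\cF$ at $\fp_i$, scaled so that $\alpha_i\beta_i=p^{k_i+1}\varepsilon(\fp_i)$.

\begin{theorem}[Loeffler--Skinner--Zerbes]\label{thm:B}
There is a unique $g\in S^\dagger_{(-k_1,k_2+2)}$ with $\Theta_1g=\cF^{[\fp_1,\fp_2]}$. Let $0\le j\le\min(k_1,k_2)$ and $m=k_1+k_2-2j$. Then the Rankin--Cohen bracket $[g]_{k_1-j}$ belongs to $S^\dagger_{m+2}$, and
\[
\left\langle\AF,\omega_\cF\right\rangle=
\frac{1-\frac{p^{2j}}{\alpha_1\beta_1\alpha_2\beta_2}}
{\bigl(1-\frac{p^j}{\alpha_1\alpha_2}\bigr)\bigl(1-\frac{p^j}{\alpha_1\beta_2}\bigr)\bigl(1-\frac{p^j}{\beta_1\alpha_2}\bigr)\bigl(1-\frac{p^j}{\beta_1\beta_2}\bigr)}
\cdot\frac{(-1)^{k_1}k_1!\,k_2!}{m!}\cdot\lambda_{\Eis}\bigl([g]_{k_1-j}\bigr),
\]
where $\lambda_{\Eis}$ is the pairing with the Eisenstein class of level $N$. None of the five Euler factors is zero, and $\AF\ne0$ whenever $[g]_{k_1-j}$ has non-zero image in the critical-slope Eisenstein quotient.
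\end{theorem}

\subsection{Relations to other work}

The proof in \cite{LSZ} lifts $\omega_\cF$ to Besser's finite-polynomial cohomology \cite{Besser} and evaluates a cup product, using explicit two-variable decompositions of the quartic Asai polynomial. It relies on the presentation by Tian and Xiao \cite{TX} of the cohomology of the ordinary locus of the surface, and on projection operators for nearly overconvergent forms. The existence of $g$ is quoted there from Fornea \cite{Fornea}, whose proof is a slope argument; see also \cite{BCS}. None of these ingredients is used below. We take only definitions and normalisations from \cite{LSZ}. The Eisenstein period and the numerical example computed in that paper are separate from Theorem \ref{thm:B}, and we do not revisit them. The later formula of Grossi, Loeffler and Zerbes \cite{GLZ}, which uses higher Hida theory to reach a $p$-adic $L$-value, is a different statement.

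The closest method is that of Huang, Kazi and Marannino \cite{HKM}. Following Sangiovanni Vincentelli and Skinner, they realise diagonal classes in the mapping fibre of a pull-back map, and we use the same device. They then annihilate a class by a polynomial in Frobenius and integrate the result. The functional $\Lambda$ makes that step unnecessary.

Several other ideas are borrowed. The argument with traces in Proposition \ref{prop:values}(iii) is that of \cite[\S5.3]{LSZ}, modelled on \cite[Lemma 2.17]{DR}. Obtaining Euler factors from local zeta integrals is a theme of \cite{LSZ4}. The congruence $\theta^{p-1}\equiv1$ on depleted forms goes back to Serre and Katz. It underlies the iteration of the Gauss--Manin connection in \cite{AI} and \cite{GPR}, where estimates on the ordinary locus are spread to a strict neighbourhood. Our proof of Theorem \ref{thm:A} is an elementary variant of this idea.

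\section{Preliminaries on modular forms and cohomology}\label{sect:prelim}

This section fixes notation and states the standard results that we use.

\subsection{Varieties and sheaves}

Let $Y$ and $Y_\QQ$ be the smooth $\ZZ_p$-models of the Hilbert modular surface $Y_1(\fN)$ and the modular curve $Y_1(N)$, and let $\iota:Y_\QQ\to Y$ be the natural map. If the levels are too small, we add an auxiliary full level structure prime to $pN$ and take invariants throughout. The surface has a finite \'etale Galois cover $Y'$ which is a fine moduli space. There the first de Rham cohomology of the universal abelian surface splits as $\cH_1\oplus\cH_2$, with Hodge lines $\omega_i\subset\cH_i$. We suppress the determinant weights $(t_1,t_2)$ used to descend sheaves to $Y$, and normalise Hecke operators as in \cite{LSZ}. Our coefficients on $Y$ and $Y_\QQ$ are
\[ \cE=(\Sym^{k_1}\cH_1\otimes\Sym^{k_2}\cH_2)(j),\qquad \cE_\QQ=\Sym^m\cH, \]
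where $\cH$ comes from the universal elliptic curve. Both are pure of weight $m$.

Expansions at a cusp of $Y'$ are series in $q^\nu$, with $\nu$ in a fractional ideal prime to $p$. Put $\theta_iq^\nu=\sigma_i(\nu)q^\nu$, and let $dq_i/q_i$ be the $1$-forms dual to the $\theta_i$. The Tate object gives a basis $v_i,w_i$ of $\cH_i$, with $v_i$ generating $\omega_i$, such that
\begin{equation}\label{eq:frame}
\nabla v_i=w_i\,\frac{dq_i}{q_i},\qquad \nabla w_i=0.
\end{equation}
On the curve we use the same notation without subscripts. At the standard cusp, $\iota^*$ erases the subscripts and sends $q^\nu$ to $q^{\Tr\nu}$, so that $\theta\iota^*=\iota^*(\theta_1+\theta_2)$. Let $\rho$ be $\iota^*$ followed by the Clebsch--Gordan map $\iota^*\cE\to\cE_\QQ$. With the normalisation of \cite[\S5.1]{KLZ},
\begin{equation}\label{eq:CG}
\rho=\iota^*\circ\tfrac1{j!}\left(\partial_{w_1}\partial_{v_2}-\partial_{v_1}\partial_{w_2}\right)^j .
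\end{equation}

\subsection{Overconvergent forms}\label{sect:forms}

Write $U_i=U(\fp_i)$ and $V_i=V(\fp_i)$. Operators with different indices commute, $U_iV_i=1$, and $e_i=1-V_iU_i$. The product $V=V_1V_2$ sends $q^\nu$ to $q^{p\nu}$, and we put $U=U_1U_2$. We also write $U,V$ for the usual operators on elliptic forms. Since $\cF$ is an eigenform,
\begin{equation}\label{eq:hecke}
U_i\cF+\alpha_i\beta_iV_i\cF=(\alpha_i+\beta_i)\cF .
\end{equation}
The numbers $\alpha_i,\beta_i$ have complex absolute value $p^{(k_i+1)/2}$ \cite{Blasius}.

On a smooth toroidal compactification of $Y$, with boundary $D$, consider the complex $\mathrm{DR}_c=\cE(-D)\otimes\Omega^\bullet(\log D)$. Let $A^\bullet$ be its complex of overconvergent sections, over $L$, on the ordinary locus. Define $A_\QQ^\bullet$ in the same way on the curve. Forms $G\in S^\dagger_{(k_1+2,k_2+2)}$ and $f\in S^\dagger_{m+2}$ give elements
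\[ \omega_G=G\,v_1^{k_1}v_2^{k_2}\,\frac{dq_1}{q_1}\wedge\frac{dq_2}{q_2}\in A^2,\qquad \omega_f=f\,v^m\,\frac{dq}q\in A^1_\QQ . \]
There are algebraic differential operators $\Theta_1:S^\dagger_{(-k_1,k_2+2)}\to S^\dagger_{(k_1+2,k_2+2)}$ and $\xi:S^\dagger_{(-k_1,k_2+2)}\to A^1$, commuting with the Hecke operators away from $p$ \cite[\S2.15]{TX}. In any frame of the form \eqref{eq:frame} they are given by
\begin{equation}\label{eq:xi}
\Theta_1g=\theta_1^{k_1+1}g,\qquad
\xi(g)=\sum_{a=0}^{k_1}\frac{(-1)^ak_1!}{(k_1-a)!}\,(\theta_1^{k_1-a}g)\,v_1^{k_1-a}w_1^av_2^{k_2}\,\frac{dq_2}{q_2}.
\end{equation}
The sum for $\nabla\xi(g)$ telescopes to $\omega_{\Theta_1g}$. The $q$-expansions show that $\Theta_1$ is injective on cusp forms.

\subsection{Rigid cohomology}\label{sect:rigid}

Let $C$ be the hypercohomology complex of $\mathrm{DR}_c$, tensored with $L$. It computes both de Rham and rigid cohomology with compact supports. It is thus a $p$-adic Hodge complex, with a Hodge filtration and an $L$-linear Frobenius $\varphi$. Let $C^{\ord}$ be the overconvergent hypercohomology of $\mathrm{DR}_c$ on the ordinary locus. Define $C_\QQ$ and $C_\QQ^{\ord}$ likewise. We need the following facts, for the surface ($d=2$) and for the curve ($d=1$).

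\begin{enumerate}[(R1)]
\item The non-ordinary locus $Z$ of the special fibre $\bar Y$ misses the boundary, and excision gives a $\varphi$-equivariant exact triangle $R\Gamma_{\rig,Z}(\bar Y,\cE)\to C\to C^{\ord}$.
\item The space $H^i_{\rig,Z}(\bar Y,\cE)$ is finite-dimensional and dual to $H^{2d-i}_{\rig,c}(Z,\cE^\vee(d))$ \cite{KedFin}. The Frobenius weights of the latter are at most $-m-i$, by Weil II \cite{KedWeil}.
\item The canonical lift of Frobenius acts on $A^\bullet$, compatibly with the natural map $A^\bullet\to C^{\ord}$. It satisfies
\[ \varphi\,\omega_G=p^{k_1+k_2+2-j}\,\omega_{\langle p\rangle VG},\qquad \varphi\,\omega_f=p^{m+1}\,\omega_{\langle p\rangle Vf}; \]
see \cite[\S3]{TX} and \cite[\S6.1]{KLZ}.
\item The ordinary locus of the compactified curve is affinoid, and $f\mapsto\omega_f$ gives
\[ S^\dagger_{m+2}/\theta^{m+1}S^\dagger_{-m}\cong A^1_\QQ/\nabla A^0_\QQ=H^1(C_\QQ^{\ord}). \]
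\end{enumerate}
These complexes and maps are functorial for $\rho$ and for Hecke correspondences away from $p$.\footnote{At the level of complexes we only need the composite of such a correspondence with $\rho$. This is a pull-back to a union of modular curves of level prime to $p$, followed by a trace and a map of coefficients. It therefore requires no change of toroidal compactification.}

\subsection{The Eisenstein and Asai--Flach classes}\label{sect:classes}

Syntomic cohomology is computed by morphisms in the derived category of $p$-adic Hodge complexes \cite{Bannai,CCM}. Poincar\'e duality gives
\[ H^1_{\syn}(Y_\QQ,\cE_\QQ^\vee(1))=\Hom(C_\QQ,L[-1]),\qquad H^3_{\syn}(Y,\cE^\vee(2))=\Hom(C,L[-1]), \]
and push-forward is the transpose of pull-back \cite{CCM}. These references use constant coefficients. Ours are cut out by projectors from powers of the universal abelian schemes, as in \cite{KLZ,LLZ}.

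The syntomic Eisenstein class is therefore a morphism $\Eis:C_\QQ\to L[-1]$, and the Asai--Flach class, its push-forward, is $\Eis\circ\rho$. Let $\lambda:H^1(C_\QQ)\to L$ be the $\varphi$-invariant functional induced by $\Eis$. It is zero if $(N,m)=(1,0)$. Otherwise it is the pairing with a non-zero multiple of Kato's Eisenstein series $F^{(m+2)}_{0,1/N}$ \cite[\S4]{KLZ}. By the $q$-expansions in \cite[\S3]{Kato}, the Atkin--Lehner transform of this series is a non-zero multiple of
\begin{equation}\label{eq:Eis}
\sum_{\chi(-1)=(-1)^m}E_\chi,\qquad E_\chi=\tfrac12L(\chi,-1-m)+\sum_{a,b\ge1}\chi(a)a^{m+1}q^{ab},
\end{equation}
where $\chi$ runs over Dirichlet characters modulo $N$.

Let $M\subset H^*(C)$ be the generalised eigenspace of $\cF$ for the Hecke operators away from $p$ and the level. As $\cF$ is cuspidal, $M$ lies in degree $2$ and injects into the cohomology without supports \cite{Harder}. Hence it is pure of weight $m+2$. The corresponding generalised eigenspace of $\Hom(C,L[-1])$ is $\Ext^1(M,L)$, taken in filtered $\varphi$-modules. By definition $\AF$ is the component of $\Eis\circ\rho$ in this space. Choose a Hecke operator $\tau$ which projects both of the finite-dimensional spaces $H^*(C)$ and $\Hom(C,L[-1])$ onto these generalised eigenspaces. Then
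\begin{equation}\label{eq:AF}
\tau\cF=\cF,\qquad \AF=\Eis\circ\rho\tau .
\end{equation}

Finally, let $0\to L\to E\to M\to0$ represent $\AF$. Since $1$ is not an eigenvalue of $\varphi$ on $M$, there is a unique $\varphi$-invariant retraction $s:E\to L$. The class $\omega_\cF\in\Fil^1M$ has a unique lift $\tilde\omega_\cF\in\Fil^1E$, and
\begin{equation}\label{eq:pairing}
\left\langle\AF,\omega_\cF\right\rangle=s(\tilde\omega_\cF).
\end{equation}
Indeed, if $s'\in\Fil^0E^*$ is a filtered retraction, the class of $E$ in $M^*/(1-\varphi)\Fil^0M^*$ is $(\varphi-1)s'=(1-\varphi)(s-s')$. The pairing is defined by applying $(1-\varphi)^{-1}$ and evaluating at $\omega_\cF$, and $s'$ kills $\Fil^1E$.

\begin{remark}
Extension classes and connecting maps involve sign conventions. Ours are fixed here and in \S\ref{sect:ord}; other choices change \eqref{eq:pairing} by at most a sign.
\end{remark}

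\section{Primitives of depleted forms}

\subsection{Local coordinates}

Let $\varpi$ be a uniformiser of $L$. Cover the $p$-adic completion of $Y'_{\cO_L}$ by finitely many affine opens on which $\omega_1$ and $\omega_2$ are trivial, and let $\Spf R$ be one of them. We identify forms of every weight on $\Spf R$ with functions. Let $h\in R$ lift the product $h_1h_2$ of the partial Hasse invariants. For $r\in p^{\QQ}$ with $r\le1$, let $B_r$ be the ring of functions on the affinoid $|h|\ge r$ in the generic fibre of $\Spf R$.

We use expansions in powers of $h$, as in \cite[\S2.6]{Katz73}. Since $h$ is not a zero-divisor modulo $\varpi$, the module $R/hR$ is topologically free over $\cO_L$, and we may write $R=hR\oplus R'$. By repeated division by $h$, each $f\in B_r$ is uniquely a sum $\sum_{i\ge0}a_ih^{-i}$ with $a_0\in R[1/p]$, with $a_i\in R'[1/p]$ for $i\ge1$, and with $|a_i|r^{-i}\to0$. The norm $\|f\|_r=\max_i|a_i|r^{-i}$ defines the topology of $B_r$, and the unit ball of $B_1$ is $R\langle1/h\rangle$. Comparing term by term gives $B_r\subset B_1$ and
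\begin{equation}\label{eq:convex}
\|f\|_{r^\delta}\le\|f\|_1^{1-\delta}\,\|f\|_r^{\delta}\qquad(f\in B_r,\ \delta\in\QQ\cap[0,1]).
\end{equation}

We recall three classical facts.
\begin{enumerate}[(a)]
\item For $r$ close to $1$, division by the canonical subgroup at $\fp_1$ defines a map $\phi_1$ on the locus $|h|\ge r$, finite \'etale of degree $p$ onto its image. It lifts the partial Frobenius, and $V_1U_1=\frac1p\phi_1^*\Tr_{\phi_1}$ (\cite{GK}, \cite[\S3]{TX}). The partial Frobenius is injective on geometric points, so each fibre of $\phi_1$ lies in one residue disc. Hence $e_1$ is a bounded operator on $B_r$.
\item At every ordinary geometric point there are Serre--Tate coordinates $z_1,z_2$, centred at $(1,1)$, and a frame satisfying \eqref{eq:frame} with $z_i$ in place of $q_i$ \cite{Katz81}. In these terms $h_1$ has expansion $1$, and $\phi_1$ is $(z_1,z_2)\mapsto(z_1^p,z_2)$. Writing $\vartheta=z_1\,\partial/\partial z_1$, we thus have
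\[ \Theta_1=\vartheta^{k_1+1},\qquad e_1f=f-\frac1p\sum_{\zeta^p=1}f(\zeta z_1,z_2). \]
\item On the ordinary locus modulo $\varpi$, the connection and the unit-root splitting define a first-order differential operator from weight $(r_1,r_2)$ to weight $(r_1+2,r_2)$ \cite[Chapter II]{Katz78}. It acts on the expansions in (b) as $\vartheta$, and we give it the same name.
\end{enumerate}

Integrality and divisibility by $\varpi$ in $B_1$ can be tested on Serre--Tate expansions. The ring of integral expansions is free over the power series in $z_1^p-1$ and $z_2-1$, with basis $1,z_1,\dots,z_1^{p-1}$. The operator $e_1$ is linear over this subring; it kills $1$ and fixes the other basis vectors. Modulo $p$, the operator $\vartheta$ is also linear, and it multiplies $z_1^a$ by $a$. It follows that $e_1$ and $\Theta_1$ commute and preserve $R\langle1/h\rangle$. By Fermat's little theorem, on integral expansions we have
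\begin{equation}\label{eq:fermat}
\vartheta^{(p-1)(k_1+1)}\equiv e_1\pmod\varpi .
\end{equation}

\subsection{A geometric series}

\begin{proof}[Proof of Theorem \ref{thm:A}]
On the ordinary locus modulo $\varpi$, the operator
\[ h_1^{-2(k_1+1)}\,\vartheta^{(p-2)(k_1+1)} \]
takes weight $(k_1+2,k_2+2)$ to weight $(-k_1,k_2+2)$. Lift each of its factors to an operator of order at most one with coefficients in $R[1/h]$, and let $P$ be the product of the lifts. By \eqref{eq:fermat} we have $\Theta_1P\equiv e_1\pmod\varpi$. Therefore
\[ K=e_1(1-\Theta_1P) \]
has norm at most $|\varpi|$ on $B_1$.

Let $G\in e_1S^\dagger_{(k_1+2,k_2+2)}$. Choose $r<1$ so close to $1$ that $G\in B_r$ and (a) applies. Differential operators are bounded on $B_r$, so $K$ has some finite norm $\kappa$ there. By \eqref{eq:convex},
\[ \|K^nG\|_{r^\delta}\le\left(|\varpi|^{1-\delta}\kappa^\delta\right)^n\|G\|_r . \]
For small $\delta>0$ the right side tends to zero, so we may define $g=e_1P\sum_{n\ge0}K^nG\in B_{r^\delta}$. Since $\Theta_1e_1P=e_1-K$, and $e_1$ fixes every $K^nG$, we obtain $\Theta_1g=G$.

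This is the only solution in $e_1B_1$. Otherwise there would be some $g'\in e_1B_1$ of norm $1$ killed by $\Theta_1$, and \eqref{eq:fermat} would give $g'=e_1g'\equiv0\pmod\varpi$. The local solutions therefore agree on overlaps and descend from $Y'$ to $Y$. The resulting section extends over the cusps by Koecher's principle \cite[\S4]{Rapoport}, applied modulo each power of $\varpi$. Its constant terms vanish because $e_1g=g$. Thus $g\in e_1S^\dagger_{(-k_1,k_2+2)}$. The argument for $\fp_2$ is the same.
\end{proof}

\subsection{Rankin--Cohen brackets}

The $n$-th bracket of a form $g$ of weight $(r_1,r_2)$ is the $q$-series
\[ [g]_n=\sum_{l=0}^n(-1)^{n-l}\binom{r_1+n-1}{l}\binom{r_2+n-1}{n-l}\,\iota^*\bigl(\theta_1^{n-l}\theta_2^lg\bigr). \]

\begin{lemma}\label{lem:RC}
If $g\in S^\dagger_{(-k_1,k_2+2)}$, then $[g]_{k_1-j}\in S^\dagger_{m+2}$, and
\[ \rho\,\xi(g)\equiv\frac{(-1)^{k_1}k_1!\,k_2!}{m!}\;\omega_{[g]_{k_1-j}}\pmod{\nabla A^0_\QQ}. \]
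\end{lemma}

\begin{proof}
By the Kodaira--Spencer isomorphism, each element of $A^1_\QQ$ is uniquely of the form $\omega_f+\nabla y$ with $f\in S^\dagger_{m+2}$ and $y\in\Fil^1A^0_\QQ$. We can find $f$ on $q$-expansions. By \eqref{eq:frame} and integration by parts, a term $x\,v^{m-b}w^b\,dq/q$ contributes $\frac{(m-b)!}{m!}(-\theta)^bx$ to $f$.

Put $n=k_1-j$. By \eqref{eq:CG}, the map $\rho$ kills $v_1^{k_1-a}w_1^av_2^{k_2}$ if $a<j$, and sends it to $\binom{j+b}{j}\frac{k_2!}{(k_2-j)!}v^{m-b}w^b$ if $a=j+b$. So \eqref{eq:xi} shows that the form attached to $\rho\,\xi(g)$ is
\[ f=\frac{(-1)^jk_1!\,k_2!}{m!}\sum_{b=0}^n\binom{j+b}{j}\binom{m-b}{k_2-j}\,\iota^*\bigl(\theta_1^{n-b}(\theta_1+\theta_2)^bg\bigr). \]
By Vandermonde's identity, the coefficient of $\theta_1^{n-l}\theta_2^l$ in the sum is
\[ \binom{j+l}{l}\sum_{b=l}^n\binom{j+b}{j+l}\binom{m-b}{k_2-j}=\binom{j+l}{l}\binom{k_2+n+1}{n-l}. \]
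Since $\binom{j+l}{l}=(-1)^l\binom{-k_1+n-1}{l}$, the sum equals $(-1)^n[g]_n$.
\end{proof}

\section{Frobenius-invariant functionals}

\subsection{Passing to the ordinary locus}\label{sect:ord}

Let $C_{\rel}$ be the mapping fibre of $\rho\tau:C\to C_\QQ$. Thus
\[ C_{\rel}^i=C^i\oplus C_\QQ^{i-1},\qquad d(x,y)=(dx,\ \rho\tau x-dy), \]
and the connecting map $\partial:H^1(C_\QQ)\to H^2(C_{\rel})$ is $y\mapsto(0,-y)$. Define $C_{\rel}^{\ord}$ in the same way.

\begin{lemma}\label{lem:extend}
Let $C_?$ be one of $C$, $C_\QQ$ and $C_{\rel}$. Every $\varphi$-invariant functional on $H^i(C_?)$ comes from a unique $\varphi$-invariant functional on $H^i(C_?^{\ord})$.
\end{lemma}

\begin{proof}
By (R2), the group $H^i_{\rig,Z}(\bar Y,\cE)$ vanishes for $i<2$, since $\dim Z<d$. For $i\ge2$ its weights are at least $m+i>0$. The same holds on the curve. By (R1), the cone of $C_?\to C_?^{\ord}$ therefore has finite-dimensional cohomology on which $1$ is not an eigenvalue of $\varphi$; for $C_{\rel}$ this follows from the other two cases. Hence $1-\varphi$ is bijective on the kernel and the cokernel of $H^i(C_?)\to H^i(C_?^{\ord})$. So this map is an isomorphism on $\varphi$-coinvariants.
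\end{proof}

\subsection{The Eisenstein functional}

\begin{definition}
Let $\lambda_{\Eis}$ be the $\varphi$-invariant extension of $\lambda$ to $H^1(C_\QQ^{\ord})$, regarded by \textup{(R4)} as a functional on $S^\dagger_{m+2}$ and on $A^1_\QQ$. The \emph{critical-slope Eisenstein quotient} $Q$ is the quotient of $H^1(C_\QQ^{\ord})$ by the images of
\[ T(\ell)-1-\ell^{m+1}\langle\ell\rangle\quad(\ell\nmid Np),\qquad U(\ell)-1\quad(\ell\mid N),\qquad U-p^{m+1}\langle p\rangle . \]
\end{definition}

\begin{proposition}\label{prop:Eis}\
\begin{enumerate}[(i)]
\item If $f\in S^\dagger_{m+2}$ and $Uf=0$, then $\lambda_{\Eis}(f)=0$.
\item The functional $\lambda_{\Eis}$ factors through $Q$, and is injective on each eigenspace $Q_\chi$ of the diamond operators.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $H^1(C_\QQ^{\ord})$ is finite-dimensional, and $U\varphi=p^{m+1}\langle p\rangle$ on it by (R3). So $U$ is invertible there, which proves (i).

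It also follows that $U-p^{m+1}\langle p\rangle$ has the same image as $1-\varphi$. By Lemma \ref{lem:extend}, the dual of $Q$ is thus the space of $\varphi$-invariant functionals on $H^1(C_\QQ)$ which satisfy the stated Hecke relations away from $p$. Poincar\'e duality, followed by the Atkin--Lehner operator, identifies $H^1(C_\QQ)^*$ with $H^1_{\mathrm{dR}}(Y_\QQ,\cE_\QQ)\otimes L$ as a Hecke module. The quotient of this module by the classical forms $M_{m+2}(N)$ carries only cuspidal systems of eigenvalues. Hence $Q_\chi^*$ embeds in the space of forms $f\in M_{m+2}(N,\chi)$ satisfying those relations.

If $a_1(f)=0$, the relations give $a_n(f)=0$ for all $n$ prime to $p$. As $p\nmid N$, this forces $f=0$ \cite[Theorem 4.6.8]{Miyake}. So $\dim Q_\chi\le1$. If $(N,m)=(1,0)$, or if $\chi(-1)\ne(-1)^m$, then $M_{m+2}(N,\chi)=0$ and $Q_\chi=0$. Finally, \eqref{eq:Eis} shows that $\lambda$ satisfies the relations, and that its $\chi$-component is non-zero in all other cases.
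\end{proof}

\begin{remark}
In \cite[\S3.1]{LSZ} the extension of $\lambda$ is specified by the relations for the $T(\ell)$. Part (ii) shows that our $\lambda_{\Eis}$ is that extension.
\end{remark}

\section{Evaluation of the regulator}

\subsection{The regulator as a linear functional}

\begin{proposition}\label{prop:Lambda}
There is a linear map $\Lambda:A^2\to L$ such that
\[ \Lambda\circ\varphi=\Lambda,\qquad \Lambda(\nabla x)=\lambda_{\Eis}(\rho\tau x)\quad(x\in A^1),\qquad \Lambda(\omega_\cF)=\left\langle\AF,\omega_\cF\right\rangle . \]
\end{proposition}

\begin{proof}
By \eqref{eq:AF}, the identity of $C$ and the morphism $\Eis$ induce a morphism from $C_{\rel}$ to the mapping fibre of $\AF:C\to L[-1]$. The $H^2$ of the latter is the pull-back of $E$ along the projection $H^2(C)\to M$. We obtain a commutative diagram of filtered $\varphi$-modules
\[
\begin{array}{ccccc}
H^1(C_\QQ)&\xrightarrow{\ \partial\ }&H^2(C_{\rel})&\longrightarrow&H^2(C)\\[2pt]
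\big\downarrow{\scriptstyle\lambda}&&\big\downarrow{\scriptstyle u}&&\big\downarrow\\[2pt]
L&\longrightarrow&E&\longrightarrow&M .
\end{array}
\]
The functional $s\circ u$ is $\varphi$-invariant. By Lemma \ref{lem:extend} it extends to a $\varphi$-invariant functional $\widetilde\Lambda$ on $H^2(C_{\rel}^{\ord})$. Then $\widetilde\Lambda\circ\partial$ is a $\varphi$-invariant extension of $\lambda$, so it equals $\lambda_{\Eis}$.

A curve carries no non-zero $2$-forms, so $(\omega,0)$ is a cocycle for every $\omega\in A^2$. Put $\Lambda(\omega)=\widetilde\Lambda(\omega,0)$. The first property is then clear. The second holds because $(\nabla x,0)=d(x,0)+(0,-\rho\tau x)$. For the third, $\omega_\cF$ is a global algebraic section of $\Fil^1\mathrm{DR}_c$, so $(\omega_\cF,0)$ already defines a class in $\Fil^1H^2(C_{\rel})$. Its image under $u$ lies in $\Fil^1E$ and lifts $\omega_\cF$, so it is $\tilde\omega_\cF$. Now apply \eqref{eq:pairing}.
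\end{proof}

\subsection{Values on depleted forms}

Write $\Lambda(G)$ for $\Lambda(\omega_G)$. Let $\cS\subset S^\dagger_{(k_1+2,k_2+2)}$ be the subspace on which $\tau=1$ and $\langle p\rangle=\varepsilon(p)$. It contains $\cF$ and is stable under the $U_i$ and $V_i$. Put
\[ c=\frac{p^j}{\alpha_1\beta_1\alpha_2\beta_2}=\frac{p^j}{p^{k_1+k_2+2}\,\varepsilon(p)}. \]

\begin{proposition}\label{prop:values}
Let $G\in\cS$.
\begin{enumerate}[(i)]
\item We have $\Lambda(VG)=c\,\Lambda(G)$.
\item If $e_1G=G$, then $\Lambda(G)=\frac{(-1)^{k_1}k_1!\,k_2!}{m!}\,\lambda_{\Eis}\bigl([\Theta_1^{-1}G]_{k_1-j}\bigr)$.
\item We have $\Lambda(G-VUG)=\Lambda(e_1e_2G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) restates $\Lambda\circ\varphi=\Lambda$, by (R3).

In (ii), the form $g=\Theta_1^{-1}G$ exists by Theorem \ref{thm:A}, and $\tau g=g$ because $\Theta_1$ is injective. Hence $\Lambda(G)=\Lambda(\nabla\xi(g))=\lambda_{\Eis}(\rho\,\xi(g))$, and Lemma \ref{lem:RC} gives the formula.

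For (iii), note that $VU=(1-e_1)(1-e_2)$, so
\[ 1-VU=e_1e_2+e_1(1-e_2)+e_2(1-e_1). \]
The expansion of $G'=e_1(1-e_2)G$ involves only indices $\nu$ divisible by $\fp_2$ and not by $\fp_1$. The same is true of $\Theta_1^{-1}G'$. For such $\nu$ the integer $\Tr\nu=\sigma_1(\nu)+\sigma_2(\nu)$ is prime to $p$. So $U$ kills $[\Theta_1^{-1}G']_{k_1-j}$, and $\Lambda(G')=0$ by (ii) and Proposition \ref{prop:Eis}(i). Interchanging the two primes shows that $\Lambda$ also kills $e_2(1-e_1)G$.
\end{proof}

\subsection{The Euler factor}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The form $g$ exists by Theorem \ref{thm:A} and is unique because $\Theta_1$ is injective. Its bracket is overconvergent by Lemma \ref{lem:RC}.

Applying $U_i$ and $e_i$ to \eqref{eq:hecke} gives
\[ (U_i-\alpha_i)(U_i-\beta_i)\cF=0,\qquad e_iU_i\cF=(\alpha_i+\beta_i)\,e_i\cF . \]
So the span $W\subset\cS$ of $\cF,U_1\cF,U_2\cF,U\cF$ is stable under $U$, with eigenvalues among $\alpha_1\alpha_2,\alpha_1\beta_2,\beta_1\alpha_2,\beta_1\beta_2$. By induction we also have $e_iU_i^n\cF=b_i(n)\,e_i\cF$, where $b_i(n)=\sum_{a=0}^n\alpha_i^a\beta_i^{n-a}$. Hence there is an identity of rational functions of $X$,
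\[ e_1e_2(1-XU)^{-1}\cF=\mathcal Z(X)\,\cF^{[\fp_1,\fp_2]}, \]
in which $\mathcal Z$ is the local Rankin--Selberg series
\[ \mathcal Z(X)=\sum_{n\ge0}b_1(n)b_2(n)X^n=\frac{1-\alpha_1\beta_1\alpha_2\beta_2X^2}{(1-\alpha_1\alpha_2X)(1-\alpha_1\beta_2X)(1-\beta_1\alpha_2X)(1-\beta_1\beta_2X)} . \]
(To check this classical formula, treat the $\alpha_i,\beta_i$ as indeterminates and sum four geometric series.)

Each of $c\alpha_1\alpha_2,\dots,c\beta_1\beta_2$ has complex absolute value $p^{-(m+2)/2}<1$. So none of the five factors vanishes at $X=c$, and $1-cU$ is invertible on $W$. Put $G=(1-cU)^{-1}\cF\in W$. Parts (i) and (iii) of Proposition \ref{prop:values} give
\begin{equation}\label{eq:oneline}
\Lambda(\cF)=\Lambda(G-cUG)=\Lambda(G-VUG)=\Lambda(e_1e_2G)=\mathcal Z(c)\,\Lambda\bigl(\cF^{[\fp_1,\fp_2]}\bigr).
\end{equation}
The left side is the regulator, by Proposition \ref{prop:Lambda}. Since $c\alpha_1\alpha_2=p^j/(\beta_1\beta_2)$, and similarly for the other products, $\mathcal Z(c)$ is the quotient of Euler factors in the theorem. Proposition \ref{prop:values}(ii) evaluates the remaining term, and the formula follows.

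Finally, the diamond operators of $(\ZZ/N\ZZ)^\times$ commute with the constructions above, so they act on $[g]_{k_1-j}$ through a character. If the image of this form in $Q$ is non-zero, then $\lambda_{\Eis}([g]_{k_1-j})\ne0$ by Proposition \ref{prop:Eis}(ii), and therefore $\AF\ne0$.
\end{proof}

\end{document}
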